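\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\Bench}{\mathrm{Bench}}
\newcommand{\one}{\mathbf{1}}

\title{The Competition Complexity of\\ Ex-Post Individually Rational Dynamic Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items, one per stage, to $n$ i.i.d.\ buyers whose values have monotone hazard rate. \emph{How many more buyers does a sequence of second price auctions need in order to earn as much as the optimal dynamic auction?} Liu and Psomas proved that $3n$ suffice, and later work on the welfare benchmark lowered this to $(e-1)n+O(1)$. Liu and Psomas left open whether a sublinear number suffices for independent stages and ex-post individually rational auctions.

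We prove that in this setting the answer is $\Theta(\min\{n,\sqrt{nm}\})$ for all $n\ge1$ and $m\ge2$. We also find the leading constant at both ends of the range: the answer is $(0.373\ldots+o(1))\sqrt n$ for two stages, and $(e-1-o(1))n$ when $m/n\to\infty$. Whenever $m=o(n)$, our upper and lower bounds are asymptotically within a factor $\sqrt2$. Independence is necessary: two correlated stages already require $\Omega(n)$ extra buyers. The upper bounds come from dual solutions that reweight each buyer by a martingale of her own past values.
\end{abstract}

\section{Introduction}

A seller has $m$ items and sells one in each of $m$ stages. Each of $n$ buyers finds out what an item is worth to her only when its stage begins. A seller who knows the distributions can link the stages, charging more today in return for better treatment tomorrow. A seller who does not know them can still run a second price auction (VCG) in every stage, and try to attract more buyers. The number of extra buyers that puts the second seller on a par with the first is the \emph{Competition Complexity}. For one stage and a regular distribution it is $1$, by the theorem of Bulow and Klemperer~\cite{BK}.

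Liu and Psomas~\cite{LP} introduced this question for dynamic auctions. They showed that $3n$ extra buyers suffice when every stage has monotone hazard rate (MHR), by proving that VCG then earns the entire welfare of the original market. Beyhaghi, Cai, Feng, Li and Weinberg~\cite{BCFLW} later determined exactly how many buyers are needed to reach the welfare, namely $(e-1)n+O(1)$. This settles the problem for ex-ante individually rational (IR) auctions, which can collect the buyers' future surplus as an entry fee.

The situation is different for \emph{ex-post} IR auctions, in which nobody ever pays more than the value of what she receives. Here the linear lower bound of~\cite{LP} needs a stage that is not MHR, and that paper leaves open whether the Competition Complexity of independent MHR stages is sublinear. We answer this for every $n$ and $m$.

\begin{inftheorem}
For $n$ buyers, $m\ge2$ independent MHR stages and ex-post IR auctions, the Competition Complexity is $\Theta(\min\{n,\sqrt{nm}\})$. It is at most $\lceil 1+1.6\sqrt{n(m-1)}\rceil$. It is asymptotic to $\gamma\sqrt n$ for $m=2$, where $\gamma\approx0.373$ is an explicit integral, and to $(e-1)n$ when $m/n\to\infty$.
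\end{inftheorem}

So the Competition Complexity is sublinear exactly when $m=o(n)$. Neither the welfare nor the duality benchmark of~\cite{LP} can show this, since both give up the full welfare of all stages but at most one. Our benchmark subtracts information rents in \emph{every} stage. It keeps the full value only of the few buyers who have had an unusually high value in the past.

The linear upper bounds of~\cite{LP,BCFLW} allow a buyer's values to be correlated across stages. In that generality no sublinear bound is possible, even under ex-post IR.

\begin{inftheorem}
For $m\ge2$ correlated stages with MHR marginals and ex-post IR auctions, the Competition Complexity is $\Theta(n)$.
\end{inftheorem}

The following rough calculation explains the square root. Appendix~\ref{app:lower} contains the rigorous version.

\begin{example}
In stage $1$, let about $K$ of the $n$ buyers be nearly tied at the top, and let them share a total information rent $R$. In stage $2$, let values be exponential with mean $\sigma=Rn/K$, so that every buyer expects a rent of $\sigma/n=R/K$. The seller withholds the first stage rents and repays them by tilting the second auction towards these $K$ buyers. Much of the repayment comes out of the other buyers' rents, so the seller gains a constant fraction of $R$. In comparison, $c$ extra buyers raise the revenue of VCG by about $RcK/n$ in stage $1$ and $Rc/K$ in stage $2$. For $K=\sqrt n$, VCG catches up only when $c$ is of order $\sqrt n$.
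\end{example}

\section{Preliminaries and Main Results}

\subsection{Multi-Stage Auctions.}

We use the model of~\cite{LP}. Buyer $i$ learns her value $v^i_k\ge0$ at the start of stage $k$ and makes a report. Based on all reports so far, she receives item $k$ with probability $x^i_k$, where $\sum_i x^i_k\le1$, and pays $p^i_k\in\mathbb R$. Payments are assumed integrable. Buyers are i.i.d. Stages need not be identically distributed, and they are independent except in Theorem~\ref{thm:corr}.

\paragraph{Incentive Compatibility.} An auction is \emph{periodic IC} if, at every stage, history and current value, the truthful report maximizes a buyer's expected total utility, given that the other buyers are truthful and that she is truthful later. The expectation is over the others' current values and all future values. Our upper bounds need only this. The auctions in our lower bounds are also immune to deviations in several stages.

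\paragraph{Individual Rationality.} An auction is \emph{ex-post IR} if $v^i_kx^i_k-p^i_k\ge0$ for all $i$ and $k$ and all profiles of truthful reports. Our upper bounds use only that the sum over $k$ is non-negative.

\paragraph{Monotone hazard rate.} Throughout, $T$ is exponential with mean $1$ and $Q=e^{-T}$ is uniform on $[0,1]$; likewise $q=e^{-t}$. A continuous distribution $F$ is MHR if and only if $-\ln(1-F)$ is convex on its support. Equivalently, it is the law of $G(T)$ for a concave, strictly increasing $G\ge0$. We write $v^i_k=G_k(T^i_k)$ and identify a value with the corresponding $t$. The $r$-th largest of $n$ samples of $X$ is $X_{r:n}$. With $H_n$ the harmonic number, $\E T_{1:n}=H_n$ and $\E T_{2:n}=H_n-1$.

\subsection{Competition Complexity.}

Let $\OPT_n$ be the supremum of the revenue of periodic IC, ex-post IR auctions with $n$ buyers. Let $\VCG_N=\sum_k\E[(X_k)_{2:N}]$, where $X_k=G_k(T)$. The Competition Complexity $\CC(n,m)$ is the least $c$ such that $\VCG_{n+c}\ge\OPT_n$ for all instances with $m$ independent MHR stages. It is non-decreasing in $m$, because a strict inequality $\OPT_n>\VCG_{n+c}$ survives the addition of a stage with small enough values.

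Our results involve two quantities. The first is
\[
C_n=\min\{c: H_{n+c}-H_n\ge1\},\qquad\text{which satisfies}\qquad (e-1)n\le C_n\le\lceil(e-1)(n+1)\rceil .
\]
The second is the constant $\gamma\approx0.373$ given by
\[
\gamma^2=\int_0^1\xi(w(x))\,dx,\qquad\text{where}\quad \xi(z)=e^z-1-z,\quad w(x)=(1-x)e^{-x}.
\]
All constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\subsection{Upper bounds on $\OPT_n$.}

A \emph{flow} is a Lipschitz function $W$ on $[0,1]$ with $W(0)=W(1)=0$ and $W'\le1$. It has \emph{depth} $d\ge1$ if $W(q)\ge q(1-q)^d$ for all $q$. Given flows $W_1,\dots,W_m$, the \emph{weight} of buyer $i$ in stage $k$ is
\[
Z^i_k=\prod_{j<k}\bigl(1-W_j'(Q^i_j)\bigr).
\]
Weights are non-negative and bounded, and have mean $1$. They are i.i.d.\ across buyers and independent of the stage $k$ values. For i.i.d.\ copies $(T^i,Z^i)$ of an independent pair $(T,Z)$, define
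\[
\Bench(G,Z,d)=\E\max\Bigl\{0,\ \max_{i\le n}\bigl(G(T^i)-Z^i(1-Q^i)^d\,G'(T^i)\bigr)\Bigr\}.
\]
Myerson's virtual value is $G-G'$. Thus a buyer of weight $1$ with a high value contributes about her virtual value, and a buyer of weight $0$ contributes her value.

\begin{lemma}\label{lem:dual}
If $W_k$ has depth $d_k$ for each $k$, then $\OPT_n\le\sum_{k=1}^m\Bench(G_k,Z_k,d_k)$.
\end{lemma}

The proof is in Appendix~\ref{app:dual}.

\subsection{Lower bounds on the revenue of Vickrey.}

Revenue never exceeds welfare, even for correlated stages. So the following known bound gives $\CC(n,m)\le C_n$. We include a short proof in Section~\ref{sec:warm}.

\begin{lemma}[\cite{BCFLW}]\label{lem:welfare}
If $X$ is MHR, then $\E X_{2:n+C_n}\ge\E X_{1:n}$.
\end{lemma}

The new benchmark can be matched with far fewer buyers. Put $\chi(z)=\xi(1-z)$ for $z\le1$ and $\chi(z)=2(z-1)^2$ for $z>1$.

\begin{lemma}\label{lem:vcg}
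Let $X=G(T)$ be MHR, let $Z\ge0$ be bounded and let $a\in[0,1]$. Assume one of the following:
\begin{enumerate}
\item[(i)] $d\ge1$, $Z$ takes values in $\{0\}\cup[1,\infty)$, and $a\ge(e-1)\Pr[Z=0]$;
\item[(ii)] $d\ge2$, $\E Z=1$, $Z\le 3/2$, and $a\ge e^{2/d}\,\E\chi(Z)$.
\end{enumerate}
Then $\E X_{2:N}\ge\Bench(G,Z,d)$ for every integer $N\ge n+d+an$.
\end{lemma}

The two terms $d$ and $an$ pull in opposite directions. A smaller $d$ forces the flow to move the weights further from $1$, which increases $a$ in later stages. Roughly, $a$ is of order $m/d$, and the best choice is $d\approx\sqrt{nm}$.

\subsection{Putting everything together.}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $m\ge2$, $\CC(n,m)=\Theta(\min\{n,\sqrt{nm}\})$. More precisely:
\begin{enumerate}
\item[(1)] $\CC(n,m)\le\min\bigl\{C_n,\ \bigl\lceil1+2\sqrt{(1-1/e)\,n(m-1)}\bigr\rceil\bigr\}$.
\item[(2)] $\gamma\sqrt{n(m-1)}-O(m)\le\CC(n,m)\le\gamma\sqrt{n(2m-3)}+O\bigl(m+(nm)^{1/4}\bigr)$.\\ In particular, $\CC(n,2)=\gamma\sqrt n+O(n^{1/4})$.
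\item[(3)] If $r=m/n\ge16$, then $\CC(n,m)\ge\bigl(e-1-O(\sqrt{(\ln r)/r})\bigr)n$. For each $n$, $\CC(n,m)=C_n$ for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:warm}, the upper bound in (2) in Section~\ref{sec:sharp}, and the lower bounds in Appendix~\ref{app:lower}. They imply the first sentence as follows. Part (1) gives the upper bound. By (2) there is an absolute $\varepsilon>0$ such that $\CC(n,m)\ge\frac\gamma2\sqrt{n(m-1)}$ whenever $m\le\varepsilon n$. If $m>\varepsilon n\ge2$, then $\CC(n,m)\ge\CC(n,\lfloor\varepsilon n\rfloor)=\Omega(n)$. Finally, if $n<2/\varepsilon$, then $\CC(n,m)\ge1$ suffices; this holds because a reserve price strictly improves VCG for exponential values.

\begin{theorem}\label{thm:corr}
Let $n,m\ge2$. If a buyer's values may be correlated across stages and all marginals are MHR, the Competition Complexity of ex-post IR auctions is between $n/28$ and $C_n$.
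\end{theorem}

We do not determine the leading constant in Theorem~\ref{thm:main} when $3\le m=O(n)$. For $m=o(n)$, the two bounds in (2) differ asymptotically by the factor $\sqrt{(2m-3)/(m-1)}<\sqrt2$.

\subsection{Related Work}

\paragraph{Dynamic Auctions.} The ex-post IR model originates with Papadimitriou et al.~\cite{PPPR}. As noted in~\cite{LP}, one of their examples shows that MHR cannot be weakened to regularity. Our lower bounds use a known device: charge the buyers their bids, record what they are owed in an account, and settle at the end. It is due to Ashlagi, Daskalakis and Haghpanah~\cite{ADH} and, in the form of bank accounts, to Mirrokni et al.~\cite{MPTZ1}. The idea behind Theorem~\ref{thm:main}(3), that a martingale account lets revenue approach welfare over a long horizon, appears in Balseiro, Mirrokni and Paes Leme~\cite{BMP}.

\paragraph{Bulow--Klemperer Type Results.} Competition Complexity was named by Eden et al.~\cite{EFFTW}. For \emph{static} auctions with additive buyers and $2\le m\le n$ independent regular items, it is $\Theta(\sqrt{nm})$, by Beyhaghi and Weinberg~\cite{BW} and Derakhshan et al.~\cite{DRWX}. The static upper bound does not transfer to our setting, where regular stages have unbounded Competition Complexity. Our hard instances share a feature with those of~\cite{DRWX}: many buyers are nearly tied at the top, and a Bayesian auction competes with VCG over exponentially small rents. Babaioff, Feng and Luo~\cite{BFL} study multi-unit auctions with MHR values. Reducing to truncated extremal distributions is a familiar step; see~\cite{DRWX,BCCF}. The sign-change argument we use for Lemma~\ref{lem:welfare} is in the style of Barlow and Proschan~\cite{BP}.

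\paragraph{Duality.} Lemma~\ref{lem:dual} is a continuous form of the duality of Cai, Devanur and Weinberg~\cite{CDW}, as extended to dynamic auctions in~\cite{LP}. For independent stages, the dual solutions of~\cite{LP} send all flow to the lowest type in a single stage, whereas ours move a little flow in every stage. History-dependent virtual values also describe the optimal auction in Mirrokni et al.~\cite{MPTZ2}.

\section{Warm up: Weights That Are Zero or at Least One}\label{sec:warm}

In this section we prove Lemma~\ref{lem:welfare}, Lemma~\ref{lem:vcg}(i) and Theorem~\ref{thm:main}(1).

\subsection{Truncated Exponentials.}

Let $G_\tau(t)=\min\{t,\tau\}$. A concave increasing $G$ can be written as
\[
G=G(0)+\int_{(0,\infty]}G_\tau\,\mu(d\tau),\qquad G'(t)=\mu((t,\infty])\ \text{ a.e.},
\]
for a non-negative measure $\mu$. Expected order statistics are linear in $G$. The benchmark is an expected maximum of linear functions of $G$, so
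\[
\Bench(G,Z,d)\le G(0)+\int\Bench(G_\tau,Z,d)\,\mu(d\tau).
\]
It therefore suffices to prove Lemmas~\ref{lem:welfare} and~\ref{lem:vcg} for $G=G_\tau$. We may take $\tau<\infty$, as $\tau=\infty$ follows by dominated convergence.

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Let $c=C_n$ and $N=n+c$. We need $\int_0^\tau D(t)\,dt\ge0$, where
\[
D(t)=\Pr[T_{2:N}>t]-\Pr[T_{1:n}>t]=(1-q)^n\bigl[1-(1-q)^{c-1}(1+(N-1)q)\bigr].
\]
The function $(1-q)^{c-1}(1+(N-1)q)$ is log-concave and equals $1$ at $q=0$. So $D$ is non-negative up to some $t$ and non-positive after it. Since $\int_0^\infty D=H_N-1-H_n\ge0$, all the partial integrals are non-negative.
\end{proof}

Now fix $\tau$ and $d\ge1$, and set $g(t)=(1-e^{-t})^d$ and $\ell(t)=t-g(t)$. Then $\ell(0)=0$ and
\begin{equation}\label{eq:slope}
\ell'(t)=1-dq(1-q)^{d-1}\ge(1-q)^d,
\end{equation}
because $1+(d-1)q\le e^{(d-1)q}\le(1-q)^{-(d-1)}$. A single buyer's virtual value is
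\[
\Phi=\min\{T,\tau\}-Zg(T)\one\{T<\tau\}.
\]
Let $\Phi_1$ be the same variable with $Z$ replaced by $1$. For $y\in[0,\tau)$, write $S(y)=\Pr[\Phi>y]$ and $S_1(y)=\Pr[\Phi_1>y]$. Since $\ell$ is increasing,
\begin{equation}\label{eq:S1}
S_1(\ell(t))=e^{-t}\ \text{ for }t\le\tau,\qquad S_1(y)=e^{-\tau}\ \text{ for }\ell(\tau)\le y<\tau .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $a\in[0,1]$ and $S_0=S_1+aS_1(1-S_1)$. Suppose that
\begin{equation}\label{eq:icx}
\int_y^\tau S\le\int_y^\tau S_0\qquad\text{for all }y\in[0,\tau).
\end{equation}
Then $\Bench(G_\tau,Z,d)\le\E\min\{T_{2:N},\tau\}$ for every integer $N\ge n+d+an$.
\end{lemma}

\begin{proof}
We have $\tau-\Bench(G_\tau,Z,d)=\int_0^\tau(1-S)^n$. By convexity,
\[
(1-S)^n\ge(1-S_0)^n+\omega\cdot(S_0-S),\qquad\text{where }\omega=n(1-S_0)^{n-1}.
\]
As $a\le1$, the function $S_0$ is non-increasing with values in $[0,1]$. So $\omega$ is non-negative and non-decreasing, that is, a non-negative mixture of indicators of intervals $[y,\tau)$. Hence~\eqref{eq:icx} gives $\int_0^\tau\omega\cdot(S_0-S)\ge0$. By Bernoulli's inequality, $1-S_0=(1-S_1)(1-aS_1)\ge(1-S_1)^{1+a}$.

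Put $n'=(1+a)n$ and $p=e^{-\tau}$. Using~\eqref{eq:S1} and then~\eqref{eq:slope},
\begin{align*}
\int_0^\tau(1-S)^n\ge\int_0^\tau(1-S_1)^{n'}
&=\int_0^\tau(1-q)^{n'}\ell'(t)\,dt+(1-p)^{n'}g(\tau)\\
&\ge\int_0^\tau(1-q)^{N}dt+(1-p)^{N}.
\end{align*}
The last line equals $\int_0^\tau\bigl[(1-q)^N+Nq(1-q)^{N-1}\bigr]dt=\tau-\E\min\{T_{2:N},\tau\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vcg}(i)]
Fix $y\in[0,\tau)$ and write $S_1(y)=q=e^{-t}$. By~\eqref{eq:S1}, $y\ge\ell(t)$. If $Z\ge1$, then $\Phi\le\Phi_1$. If $Z=0$, then $\Phi$ exceeds $y$ with probability
\[
e^{-y}\le qe^{g(t)}\le q+(e-1)q\,g(t)\le q+(e-1)q(1-q).
\]
So $S\le S_0$ pointwise, and Lemma~\ref{lem:compare} applies.
\end{proof}

\subsection{A Flow With a Cutoff.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Lemma~\ref{lem:welfare} gives the bound $C_n$. Let $s=\sqrt{(1-1/e)n(m-1)}$. If $s>n$, then $\lceil1+2s\rceil\ge2n+2\ge C_n$, so assume $s\le n$. In every stage use
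\[
W(q)=\min\{q,\beta(1-q)\},\qquad\beta=\frac1{es}.
\]
This flow has depth $s+1$, because $q(1-q)^s\le qe^{-sq}\le\beta$. The factor $1-W'(Q)$ is $0$ with probability $\beta/(1+\beta)$, and is $1+\beta$ otherwise. So every weight is $0$ or at least $1$, and $(e-1)\Pr[Z_k=0]\le(e-1)(m-1)\beta=s/n$. Lemma~\ref{lem:dual} and Lemma~\ref{lem:vcg}(i) with $a=s/n$ give $\VCG_N\ge\OPT_n$ for $N\ge n+1+2s$.
\end{proof}

\section{Lower Bounding the Revenue of VCG for General Weights}\label{sec:sharp}

For a better constant we let the weights move gradually, and use the fact that their mean is $1$.

\subsection{Proof of Lemma~\ref{lem:vcg}(ii)}

We verify~\eqref{eq:icx}, whose left side is $\E(\Phi-y)_+$. On $[\ell(\tau),\tau]$ the left side is convex, the right side is linear, and both vanish at $\tau$. By this and continuity, it suffices to treat $y=\ell(s)$ with $0<s\le\tau$. In this proof $q$ denotes $e^{-s}=S_1(y)$. We will show
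\begin{align}
\E(\Phi_1-y)_+&\ge q\,g(s),\label{eq:A}\\
\E(\Phi-y)_+-\E(\Phi_1-y)_+&\le a(1-q)\,q\,g(s).\label{eq:B}
\end{align}
Together they give $\int_y^\tau S\le(1+a(1-q))\int_y^\tau S_1$. This is at most $\int_y^\tau S_0$, because $1-S_1\ge1-q$ on $[y,\tau)$.

For~\eqref{eq:A}, note that $\Phi_1\ge\min\{T,\tau\}-\one\{T<\tau\}$, and that the latter has conditional mean $s$ given $T>s$. So $\E(\Phi_1-y)_+\ge q(s-y)=q\,g(s)$.

For~\eqref{eq:B} we need two more bounds on $\ell'$. Since $d\ge2$, we have $g'\le(1-1/d)^{d-1}\le1/2$, so $\ell'\ge1/2\ge g'$. By~\eqref{eq:slope}, with $\kappa=1+1/d$,
\begin{equation}\label{eq:kappa}
(1-e^{-t})^{d-1}=g(t)+g'(t)/d\le\kappa\,\ell'(t).
\end{equation}
Put $A=\ell(T)-y$ and $B=(1-Z)g(T)$. Since $\E[B\mid T]=0$, the left side of~\eqref{eq:B} equals
\[
\E\Bigl[\one\{T<\tau\}\bigl((A+B)_+-A_+-B\one\{A>0\}\bigr)\Bigr]\le\E\bigl[(|B|-|A|)_+\one\{AB<0\}\bigr].
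\]
We bound the last expectation conditionally on $Z$.

\emph{Case $Z=1-z$ with $0<z\le1$.} Only $T=s-r$ with $r>0$ contributes. Let $\lambda=\kappa(1-q)$. By~\eqref{eq:kappa}, $|A|\ge r(1-e^{-T})^{d-1}/\kappa\ge r\,g(T)/\lambda$. Also $g(T)\le g(s)$. So the conditional expectation is at most
\[
q\,g(s)\int_0^{\lambda z}e^r\Bigl(z-\frac r\lambda\Bigr)dr=q\,g(s)\,\frac{\xi(\lambda z)}{\lambda}.
\]
From $\xi(x)=x^2\int_0^1(1-u)e^{ux}du$ and $\lambda\le\kappa$ we get $\xi(\lambda z)\le\lambda^2e^{1/d}\xi(z)$. Hence $\xi(\lambda z)/\lambda\le(1-q)e^{2/d}\xi(z)$.

\emph{Case $Z=1+z$ with $0<z\le1/2$.} Only $T=s+r$ with $r>0$ contributes. Here $|A|\ge r/2$ and $|B|\le z(g(s)+r/2)$, so $|B|-|A|\le z\,g(s)-r/4$. The conditional expectation is at most
\[
q\int_0^\infty\bigl(z\,g(s)-r/4\bigr)_+dr=2z^2q\,g(s)^2\le2z^2(1-q)\,q\,g(s).
\]

In both cases the bound is at most $e^{2/d}\chi(Z)(1-q)\,q\,g(s)$. Averaging over $Z$ gives~\eqref{eq:B}.\qed

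\subsection{The Upper Bound in Theorem~\ref{thm:main}(2)}

We may assume $m\le\varepsilon n$ for a small absolute constant $\varepsilon$, since otherwise $C_n=O(m)$. Choose the depths
\[
d_k=\gamma\sqrt{n\,(2(m-k)-1)}\quad(k<m),\qquad d_m=(nm)^{1/4}.
\]
They are all at least $2$. For $j\le m-2$ we have $d_j-d_{j+1}=2\gamma^2n/(d_j+d_{j+1})\ge\gamma^2n/d_j$. Also $d_{m-1}=\gamma^2n/d_{m-1}$. Summing,
\begin{equation}\label{eq:budget}
d_k+\gamma^2n\sum_{j<k}\frac1{d_j}\le d_1\quad(k<m),\qquad\gamma^2n\sum_{j<m}\frac1{d_j}\le d_1 .
\end{equation}
In particular $\rho:=\sum_{j<m}1/d_j=O(\sqrt{m/n})$.

In a stage of depth $d$, use the flow
\[
W(q)=\begin{cases}q(1-q)^d&q\le1/d,\\[2pt] \frac1d\bigl(1-\frac1d\bigr)^{d-1}(1-q)&q\ge1/d.\end{cases}
\]
It has depth $d$, because $q(1-q)^{d-1}$ is maximized at $q=1/d$. For $q\le1/d$,
\[
W'(q)=(1-q)^{d-1}(1-(d+1)q)=w(dq)+O(1/d).
\]
Everywhere $-1/d\le W'\le1$. So $Z_k\le e^\rho\le3/2$.

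Next we estimate $\E\chi(Z_k)$. Call a stage $j<k$ \emph{high} if $Q_j\le1/d_j$. The function $\chi$ is bounded and Lipschitz on $[0,3/2]$.
\begin{itemize}
\item If no stage is high, then $1\le Z_k\le e^\rho$, so $\chi(Z_k)=O(\rho^2)$.
\item If only stage $j$ is high, then $Z_k=1-w(d_jQ_j)+O(\rho)$. This event contributes at most $(\gamma^2+O(\rho))/d_j$.
\item Two or more stages are high with probability at most $\rho^2$.
\end{itemize}
Therefore $\E\chi(Z_k)\le\gamma^2\sum_{j<k}1/d_j+O(\rho^2)$.

Let $a_k=e^{2/d_k}\E\chi(Z_k)$, which is $O(\rho)$ and hence at most $1$. By~\eqref{eq:budget} and $n\rho^2=O(m)$,
\[
d_k+a_kn\le d_1+O(m+d_1/d_k)\quad(k<m),\qquad d_m+a_mn\le d_1+d_m+O(m+d_1/d_m).
\]
Here $d_1/d_k\le\sqrt{2m}$ for $k<m$, and $d_1/d_m=O((nm)^{1/4})$. Since $d_1=\gamma\sqrt{n(2m-3)}$, Lemma~\ref{lem:dual} and Lemma~\ref{lem:vcg}(ii) finish the proof.\qed

\section{Correlation Makes the Competition Complexity Linear}

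\begin{proof}[Proof of Theorem~\ref{thm:corr}]
The upper bound is Lemma~\ref{lem:welfare}. For the lower bound it suffices to take $m=2$, since we can add stages with tiny values.

\emph{The instance.} Let $\tau=\ln n$. Each buyer is a \emph{member} with probability $1/n$. Given her status, $T_1$ and $T_2$ are independent exponentials, conditioned to be above $\tau$ for a member and at most $\tau$ otherwise. Her values are $4T_1$ and $T_2$. Both marginals are exponential.

Let $x(t)=(1-e^{-t})^{n-1}$ and $u(t)=\int_0^tx$. These are the winning probability and the expected utility of value $t$ in a second price auction. If a member's bid in stage $2$ is capped at $\tau$, her expected loss is
\[
\Delta=\E\bigl[u(T)-u(\tau)-x(\tau)(T-\tau)\mid T>\tau\bigr]=\E[x(T)\mid T>\tau]-x(\tau)=\Pr[\mathrm{Bin}(n,\tfrac1n)\ge2].
\]
So $\frac1{2e}\le\frac12(1-\frac1n)^{n-1}\le\Delta\le\frac12$. A non-member loses nothing from the cap.

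\emph{The auction.} In stage $1$ the highest report $t$ wins and pays
\[
4t-\bigl(4u(t)-\Delta\one\{t>\tau\}\bigr)/x(t).
\]
Stage $2$ is a second price auction in which the bids of those who reported $t\le\tau$ are capped at $\tau$.

Truthfulness is dominant in stage $2$, and that stage is ex-post IR. In stage $1$, a buyer of type $t$ who reports $t'$ has expected total utility
\[
4\bigl[(t-t')x(t')+u(t')\bigr]+\E[u(T_2)\mid T_1=t]-\Delta\one\{t>\tau\text{ or }t'>\tau\}.
\]
The report $t'=t$ maximizes each term. Stage $1$ is ex-post IR if $4u(\tau)\ge\Delta$. On $[1/n,1]$, the measure $(1-q)^{n-1}dq$ has mass $(1-1/n)^n/n$ and barycenter $2/(n+1)$. So Jensen's inequality gives
\[
u(\tau)=\int_{1/n}^1(1-q)^{n-1}\frac{dq}q\ge\Bigl(1-\frac1n\Bigr)^n\frac{n+1}{2n}\ge\frac18,
\]
as required.

\emph{The revenue.} The expected number of members is $1$, and under truthful play no cap binds. So the revenue is $\VCG_n+\Delta$. On the other hand, $\VCG_{n+c}-\VCG_n=5(H_{n+c}-H_n)\le5c/n$. Hence VCG needs $c\ge n/(10e)>n/28$.
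\end{proof}

\appendix

\section{Revenue Upper Bounds for Independent Stages}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix an auction and a buyer, and drop her index. Let $U\ge0$ be her total realized utility under truthful play. For a stage $k$ and a history $h$ of the earlier stages, put
\[
V(t)=\E[U\mid h,T_k=t],\qquad \bar x(t)=\E[x_k\mid h,T_k=t].
\]
Stages are independent, so type $t$ obtains $V(t')+(G_k(t)-G_k(t'))\bar x(t')$ by reporting $t'$ and being truthful afterwards. Periodic IC says this is at most $V(t)$. The envelope formula then gives $V(t)=V(0)+\int_0^t\bar x\,G_k'$.

We have $\E[W_k'(Q_k)]=0$ and $\E[W_k'(Q_k)\one\{T_k>s\}]=W_k(e^{-s})$. By Fubini's theorem and the depth condition,
\[
\E[W_k'(Q_k)\,U\mid h]=\int_0^\infty\bar x(s)G_k'(s)W_k(e^{-s})\,ds\ge\E\bigl[x_k(1-Q_k)^{d_k}G_k'(T_k)\mid h\bigr].
\]
The weight $Z_k$ is non-negative and determined by $h$. Also $Z_1=1$ and $Z_k-Z_{k+1}=Z_kW_k'(Q_k)$. Since $Z_{m+1}U\ge0$,
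\[
\E U\ge\E[(Z_1-Z_{m+1})U]=\sum_k\E[Z_kW_k'(Q_k)U]\ge\sum_k\E\bigl[x_kZ_k(1-Q_k)^{d_k}G_k'(T_k)\bigr].
\]
Revenue is welfare minus the buyers' utilities. So it is at most
\[
\sum_k\E\sum_ix^i_k\Bigl(G_k(T^i_k)-Z^i_k(1-Q^i_k)^{d_k}G_k'(T^i_k)\Bigr).
\]
As $x^i_k\ge0$ and $\sum_ix^i_k\le1$, the $k$-th term is at most $\Bench(G_k,Z_k,d_k)$.
\end{proof}

\section{Lower Bounds on the Competition Complexity}\label{app:lower}

\subsection{Accounts.}

Both constructions use the following form of the mechanisms of~\cite{ADH,MPTZ1}. Fix allocation rules such that, after every history $h$ of reports, the interim allocation $\bar x^i_k(h,t)$ is non-decreasing in buyer $i$'s report $t$. Define the \emph{rent} $u^i_k(h,t)=\int_0^t\bar x^i_k(h,s)G_k'(s)\,ds$ and its mean $\bar u^i_k(h)=\E\,u^i_k(h,T)$.

\begin{lemma}\label{lem:account}
Let the balances $U^i_k$, $0\le k\le m$, be functions of the reports in the first $k$ stages. Suppose that $U^i_m\ge0$ and
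\begin{equation}\label{eq:account}
\E[U^i_k\mid h,T^i_k=t]=U^i_{k-1}+u^i_k(h,t)-\bar u^i_k(h).
\end{equation}
Let every winner pay her reported value, and return $U^i_m$ to buyer $i$ in the last stage. This auction is ex-post IR, no buyer gains from any sequence of misreports, and the revenue is the expected welfare minus $\sum_iU^i_0$.
\end{lemma}

\begin{proof}
A truthful buyer has utility $0$ before the last stage and $U^i_m\ge0$ in it. Consider any strategy, with reported values $\hat v_k$, and put $M_k=U^i_k+\sum_{j\le k}(v_j-\hat v_j)x^i_j$. Her total utility is $M_m$. If she has type $t$ in stage $k$ and reports $t'$, the expected increment of $M$ is
\[
(G_k(t)-G_k(t'))\,\bar x^i_k(h,t')+u^i_k(h,t')-\bar u^i_k(h)\le u^i_k(h,t)-\bar u^i_k(h).
\]
The inequality follows from monotonicity of $\bar x^i_k$, and is an equality for $t'=t$. The right side has mean zero after every history. So truthfulness is optimal from any point on, and its expected utility at the start is $U^i_0$.
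\end{proof}

\subsection{The Lower Bound in Theorem~\ref{thm:main}(2)}

We may assume $m\le\varepsilon n$ for a small absolute $\varepsilon$, since otherwise the claim is vacuous. Let $c_0=\gamma\sqrt{n(m-1)}$ and let $c\in[c_0/2,c_0]$ be an integer. Then $2\le c\le(n-1)/3$, and $\rho:=(m-1)/c=O(\sqrt{m/n})$. Extend $w$ by $0$ to $x>1$, and put $f=e^w-1$. On $[0,1]$ we have $|f'(x)|=e^{w(x)}(2-x)e^{-x}$, with the left derivative used at $x=1$.

\paragraph{The instance.} The last stage is exponential with mean $1$. Each earlier stage has value $X=G(T)$, where $G(0)=0$ and
\[
G'(t)=\Gamma(\min\{q,1/c\}),\qquad\Gamma(q)=\frac{cq\,|f'(cq)|}{n(1-q)^{n-1}}.
\]
In the variable $x=cq\in(0,1]$, the derivative of $\ln\Gamma$ is
\[
\frac1x+w'(x)-\frac1{2-x}-1+\frac{n-1}{c-x}\ \ge\ 1-2-1-1+3=0 .
\]
So $G'$ is positive and non-increasing in $t$, and $X$ is MHR. It is also bounded.

\paragraph{The auction.} In each stage $k<m$ the highest report wins. The rent in these stages is
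\begin{equation}\label{eq:rent}
u(t)=\int_0^t(1-e^{-s})^{n-1}G'(s)\,ds\ge\frac{f(cq)}n .
\end{equation}
Its mean $\bar u$ satisfies $n\bar u=\E X_{1:n}-\E X_{2:n}$. Buyer $i$ earns the \emph{boost} $b^i=\max_{k<m}w(cQ^i_k)\in[0,1]$. The last item goes to the buyer with the largest $Y^i=T^i_m+b^i$.

Let $M^i=\max_{j\ne i}Y^j$ and $R^i=\E[e^{-M^i}\mid(b^j)_{j\ne i}]$. Then $R^i\le\E e^{-T_{1:n-1}}=1/n$. For exponential values, the mean rent equals the probability of winning. So by~\eqref{eq:rent},
\begin{equation}\label{eq:solvent}
\bar u^i_m(h)=\E\bigl[\min\{1,e^{b^i-M^i}\}\mid h\bigr]\le e^{b^i}R^i\le R^i+\frac{e^{b^i}-1}n\le R^i+\sum_{k<m}u(T^i_k).
\end{equation}
For $k<m$ define
\[
U^i_k=\sum_{j\le k}u(T^i_j)+(m-1-k)\bar u+\E\bigl[R^i\mid\text{the others' first $k$ reports}\bigr],
\]
and let $U^i_m=U^i_{m-1}+u^i_m(h,T^i_m)-\bar u^i_m(h)$. Then~\eqref{eq:account} holds, and $U^i_m\ge0$ by~\eqref{eq:solvent}. Write $*$ for the winner of the last stage. Lemma~\ref{lem:account} gives
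\begin{equation}\label{eq:rev}
\OPT_n\ge(m-1)\E X_{2:n}+\E Y_{1:n}-\E b^*-n\,\E e^{-Y_{1:n-1}} .
\end{equation}

\paragraph{The gain from boosting.} The $Y^i$ are i.i.d. Let $\theta=\E e^b\in[1,e]$. For $y>1$ we have $\Pr[Y>y]=\theta e^{-y}$ and $\E[b\mid Y=y]=\E[be^b]/\theta$. So $Y$ can be coupled with $T+\ln\theta$ in such a way that they are equal unless both lie in $[0,1]$. The probability that $n-1$ copies all lie in $[0,1]$ is at most $\eta=(1-1/e)^{n-1}$. Hence
\[
\E Y_{1:n}\ge H_n+\ln\theta-\eta,\qquad\E b^*\le\frac{\E[be^b]}\theta+\eta,\qquad n\,\E e^{-Y_{1:n-1}}\le\frac1\theta+n\eta .
\]
Let $\varphi(z)=2(e^z-1)-ze^z$, which is non-negative on $[0,1]$. Using $\ln\theta\ge1-1/\theta$ in~\eqref{eq:rev},
\[
\OPT_n-\VCG_n\ge\frac{\E\varphi(b)}\theta-(n+2)\eta .
\]
We have $\theta\le1+(e-1)\rho$. Keeping only the event that exactly one $k<m$ has $Q_k\le1/c$, we also have $\E\varphi(b)\ge\rho(1-\rho)\int_0^1\varphi(w)$. Therefore
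\begin{equation}\label{eq:gain}
\OPT_n-\VCG_n\ge\rho\int_0^1\varphi(w(x))\,dx-O(m/n).
\end{equation}

\paragraph{The gain from extra buyers.} Let $N=n+c$. In the last stage VCG gains $H_N-H_n\le c/n$. In an earlier stage, $\E X_{2:j+1}-\E X_{2:j}=\int_0^\infty jq^2(1-q)^{j-1}G'(t)\,dt$. Summing over $n\le j<N$,
\[
\E X_{2:N}-\E X_{2:n}\le N\int_0^1\Gamma(\min\{q,1/c\})\,(1-q)^{n-1}\bigl(1-(1-q)^c\bigr)\,dq .
\]
The range $q>1/c$ contributes at most $N\,\Gamma(1/c)(1-1/c)^n/n=O(1/n)$. The range $q\le1/c$ contributes
\[
\frac N{nc}\int_0^1x|f'(x)|\bigl(1-e^{-x}+O(1/c)\bigr)dx=\frac1c\int_0^1(1-w)f\,dx+O\Bigl(\frac1{c^2}+\frac1n\Bigr).
\]
Here we integrated by parts, using $(x-xe^{-x})'=1-w(x)$ and $f(1)=0$. Thus
\begin{equation}\label{eq:extra}
\VCG_{n+c}-\VCG_n\le\rho\int_0^1(1-w)(e^w-1)\,dx+\frac cn+O(m/n).
\end{equation}

\paragraph{Conclusion.} We have the identity $\varphi(z)-(1-z)(e^z-1)=\xi(z)$. Also $\rho\gamma^2=c_0^2/(nc)\ge c_0/n$. Subtracting~\eqref{eq:extra} from~\eqref{eq:gain},
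\[
\OPT_n-\VCG_{n+c}\ge\rho\gamma^2-\frac cn-O(m/n)\ge\frac{c_0-c-O(m)}n .
\]
This is positive for $c=\lfloor c_0-Km\rfloor$ with a large absolute constant $K$. That $c$ is at least $c_0/2$ when $\varepsilon$ is small. Since $\VCG_N$ is non-decreasing in $N$, we get $\CC(n,m)>c$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(3)}

Let all stages be exponential with mean $1$. Put $L=\sqrt{8r\ln r}$ and start every balance at $U^i_0=L+1$. Buyer $i$ is \emph{active} in stage $k$ if $U^i_{k-1}\ge1$. Let $n_k$ be the number of active buyers. If $n_k\ge n/2$, the highest active report wins; otherwise the item is not sold. Update the balances by $U^i_k=U^i_{k-1}+u^i_k-\bar u^i_k$.

An inactive buyer has rent $0$ and stays inactive. When the item is sold, an active buyer has rent $u(t)=\E(t-T_{1:n_k-1})_+$, where an empty maximum is $0$. So $\bar u=1/n_k\le1$, balances stay non-negative, and Lemma~\ref{lem:account} applies.

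By Jensen's inequality, $\E u(T)^2\le2/n_k\le4/n$. Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$, every increment satisfies
\[
\E\bigl[e^{-\lambda(U^i_k-U^i_{k-1})}\mid h\bigr]\le e^{2\lambda^2/n}\qquad(\lambda>0).
\]
Given $h$, the increments of different buyers are independent. Take $\lambda=L/(4r)$. For any set $I$ of buyers, Markov's inequality gives
\[
\Pr[U^i_m<1\text{ for all }i\in I]\le e^{|I|(-\lambda L+2\lambda^2r)}=r^{-|I|}.
\]
Let $J$ be the number of buyers with $U^i_m<1$. Then $\E J\le n/r$ and $\Pr[J>n/2]\le(2/\sqrt r)^n$. Since $n_k\ge n-J$, the expected welfare of each stage is at least
\[
\E\bigl[H_{n-J}\one\{J\le n/2\}\bigr]\ge H_n-\frac{2\,\E J}n-n\Bigl(\frac2{\sqrt r}\Bigr)^n\ge H_n-\frac2r-\frac2{\sqrt r},
\]
where the last step uses $r\ge16$. Subtracting the initial balances gives $\OPT_n\ge m(H_n-\delta)$, with
\[
\delta=\frac{L+3}r+\frac2{\sqrt r}=O\Bigl(\sqrt{(\ln r)/r}\Bigr).
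\]
So $\VCG_{n+c}\ge\OPT_n$ forces $H_{n+c}-H_n\ge1-\delta$, and hence $c\ge(e^{1-\delta}-1)n$. For fixed $n$, $\delta\to0$ as $m\to\infty$, so the same inequality eventually forces $c\ge C_n$.\qed

\end{document}
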